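\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prp}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{df}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ss}{\mathcal S}
\newcommand{\Dd}{\mathcal D}
\newcommand{\red}{\mathrm{red}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tr}{Tr}

\title{Descending edges in quantum Cayley trees\\ and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Vergnioux's theorem on the geometric edges and the
edges at infinity of a quantum Cayley tree. It rests on the fact that reversing
an edge twice does not move its target, and no fusion morphism has to be
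computed. We also obtain short proofs for the representation at infinity, for
Property AO (with no restriction on quantum dimensions) and for the
Julg--Valette element.

MSC: 20G42 (46L67, 46L09, 19K35)
\end{abstract}

\bigskip

In a rooted tree, every non-oriented edge has exactly one ascending
orientation. Vergnioux \cite{V} discovered that this fails in the Cayley trees
of free quantum groups, and he measured the failure. His main result
\cite[Thm.~5.3, Prop.~6.2, Thm.~6.5]{V} concerns the projection from the space
$K_g$ of geometric edges to the space $K_{++}$ of ascending edges. This
projection is injective. The orthogonal complement of its range is a space
$K_\infty$ of edges at infinity, which is infinite-dimensional unless the
quantum group is a group. The range is closed exactly when no generator has
quantum dimension $2$.

The proof in \cite{V} has several stages. Explicit fusion morphisms are
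computed, and yield the weights of the reversing operator $\Theta$ on the
isotypical components of an adjoint representation. A weak involutivity property
of $\Theta$ is established and used to build an auxiliary unitary. Closedness of
the range is then decided by matrix estimates, which involve the norm of the
Hilbert matrix. The later studies \cite{Paths,BV} build on these results, and we
know of no other proof.

The goal of this paper is to prove the full theorem without any of these stages.
If $E$ is the target operator, the antipode axiom gives $E\Theta=E\Theta^{-1}$,
and we use this identity twice. First, it shows by a Neumann series that the
\emph{descending} part of a geometric edge can be prescribed on a dense
subspace; conservation of the norm then carries the information over to
ascending edges. Second, taking norms on both sides gives a commutation relation
that determines all the weights. This proves the main result, stated here as
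Theorems~\ref{thm:geom} and~\ref{thm:main}. We go on to reprove the three
remaining theorems of \cite{V}. From that paper we borrow the definitions, but
no lemma. Earlier work on the applications is discussed in the last section.

\bigskip
\noindent The sections have the following contents.
\begin{enumerate}\setlength{\itemsep}{-.3ex}
\item We recall the orthogonality relations and describe the vertices of the
  tree as words.
\item We introduce the orientations and derive their elementary rules.
\item We determine the ascending parts of geometric edges.
\item We identify the missing part with $K_\infty$, which completes the proof of
  the main result.
\item We construct the representation on $K_\infty$.
\item We treat Property AO, using only Section~\ref{sec:not}, and $KK$-theory.
\end{enumerate}

\section{Notation}\label{sec:not}

Let $(S,\delta)$ be a Woronowicz $C^*$-algebra with Haar state $h$. Let $\Ss$ be
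its Hopf $*$-algebra of coefficients, with co-unit $\varepsilon$, antipode
$\kappa$ and $\delta(x)=x_{(1)}\ot x_{(2)}$. We view $\Ss$ both inside the GNS
space $H$ of $h$ and inside $S_\red\subset B(H)$. The Kac system \cite{BS}
consists of the unitary $V:x\ot y\mapsto x_{(1)}\ot x_{(2)}y$ and of an
involutive unitary $U$. On $\Ss$, the latter is the antipode followed by
convolution with a Woronowicz character. It is therefore anti-multiplicative,
and $\delta(Uy)=\kappa(y_{(2)})\ot Uy_{(1)}$.

An irreducible corepresentation $\alpha$ has a space $H_\alpha$, coefficients
$v^\alpha_{\xi,\eta}$ and a quantum dimension
$M_\alpha=M_{\bar\alpha}\geq\dim\alpha$, equal to $1$ if $\dim\alpha=1$. We write
$p_\alpha$ for the projection of $H$ onto the span of the coefficients, so that
$Up_\alpha=p_{\bar\alpha}U$. We use the following standard facts, see \cite{Wor}
and \cite[Section~1]{VV}. There are positive invertible $Q_\alpha\in
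B(H_\alpha)$ with $\Tr Q_\alpha=\Tr Q_\alpha^{-1}=M_\alpha$, compatible with
tensor products and intertwined by morphisms, such that
\[
 \bar H_\alpha\ot H_\alpha\to p_\alpha H,\qquad
 \bar\xi\ot\eta\mapsto M_\alpha^{1/2}\,v^\alpha_{Q_\alpha^{1/2}\xi,\,\eta}
\]
is unitary. We identify these two spaces. If $w:H_\nu\to H_\alpha\ot H_\beta$ is
an isometric morphism between irreducibles and their product, then
$(\Tr(Q_\alpha^{-1}\,\cdot\,)\ot\id)(ww^*)=(M_\nu/M_\beta)\,\id$.

\begin{lem}\label{lem:schur}
Assume that $\nu$ has multiplicity one in $\alpha\ot\beta$, with $w$ as above.
\begin{enumerate}
\item On $p_\alpha H\ot p_\beta H=\overline{H_\alpha\ot H_\beta}\ot(H_\alpha\ot
  H_\beta)$, the map $x\ot y\mapsto p_\nu(xy)$ equals $(M_\alpha
  M_\beta/M_\nu)^{1/2}\;\bar w^*\ot w^*$.
\item There is a basis $(a_{ij})$ of $p_\alpha H$, depending only on $\alpha$,
  such that $\sum\|p_\nu(a_{ij}y)\|^2=(M_\nu/M_\beta)\|y\|^2$ for $y\in p_\beta H$.
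\end{enumerate}
\end{lem}

\begin{proof}
Point 1 restates $p_\nu(v^\alpha_{\xi,\eta}v^\beta_{\xi',\eta'})
=v^\nu_{w^*(\xi\ot\xi'),\,w^*(\eta\ot\eta')}$. For Point 2, take an orthonormal
basis $(e_i)$ of $H_\alpha$ and
$a_{ij}=M_\alpha^{-1/2}\,\overline{Q_\alpha^{-1/2}e_i}\ot Q_\alpha^{-1/2}e_j$.
By Point 1 and the partial trace formula on both legs, the sum equals
$(M_\beta/M_\nu)(M_\nu/M_\beta)^2\|y\|^2$.
\end{proof}

Fix a finite set $\Dd=\bar\Dd$ of non-trivial irreducibles, called directions.
The full classical Cayley graph has an edge of direction $\gamma\in\Dd$ from
$\alpha$ to $\beta$ for each copy of $\beta$ in $\alpha\ot\gamma$. \emph{We
assume throughout that it is a directional tree}: it is a tree, rooted at the
trivial corepresentation, and the ascending edges leaving any vertex have
distinct directions. This is the hypothesis of \cite{V}; the examples are the
free products of orthogonal and unitary free quantum groups. We write $|\alpha|$
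for the distance to the root and $p_k=\sum_{|\alpha|=k}p_\alpha$. Each $p_k$ has
finite rank.

Label each vertex by the word formed by the directions of its geodesic from the
root. Words that label no vertex stand for the zero corepresentation, of
dimension $0$. By Frobenius reciprocity,
\begin{equation}\label{eq:fusion}
 \alpha\ot\gamma=\alpha\gamma\oplus\alpha'\ \text{ if }\alpha=\alpha'\bar\gamma,
 \qquad \alpha\ot\gamma=\alpha\gamma\ \text{ otherwise.}
\end{equation}
By induction, the part of length $n$ of $\gamma_1\ot\cdots\ot\gamma_n$ is
$\gamma_1\cdots\gamma_n$, with multiplicity one. Hence the part of length
$|\alpha|+|\beta|$ of $\alpha\ot\beta$ is the concatenation $\alpha\beta$, with
multiplicity one, and $\bar\alpha$ is the reversed word with conjugated letters.

Given $\gamma\in\Dd$, put $m_{-1}=0$, $m_0=1$ and $m_{i+1}=M_\gamma m_i-m_{i-1}$,
so that $m_i^2-m_{i-1}m_{i+1}=1$. Let $\beta$ be a vertex not ending with
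$\bar\gamma$, and let $\beta_i=\beta\gamma\bar\gamma\gamma\cdots$ be obtained by
appending $i$ letters. We call $(\beta_i)$ a \emph{ray}. By \eqref{eq:fusion},
$M_{\beta_i}=M_\beta m_i$ along the ray. If $\dim\gamma=1$, the ray stops at
$\beta_1$. Otherwise it is infinite, $M_\gamma=q+q^{-1}$ with $0<q\leq1$, and
$m_i=q^{-i}+q^{2-i}+\dots+q^i$. In particular
\begin{equation}\label{eq:m}
 m_i\geq\max(i+1,q^{-i}),\qquad m_{i-1}\leq q\,m_i .
\end{equation}
Ordinary dimensions obey the same recursion, with $\dim\gamma$ in place of
$M_\gamma$, so they increase strictly along infinite rays. Finally, for any
vertex $\alpha$, the number $M_\alpha$ is the product of the $m_i$ attached to
the maximal alternating factors $\gamma\bar\gamma\gamma\cdots$ of its word.

\section{Ascending and descending edges}\label{sec:orient}

This section writes the objects of \cite[Def.~3.1 and~4.1]{V} in terms of $\Ss$
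and records their elementary rules, which go back to \cite[Sections~3, 4]{V}.

The space of edges is $K=H\ot p_1H$, on which $S_\red$ acts through the first
leg. We call $p_kH\ot p_1H$ the \emph{level} $k$, with projection still denoted
$p_k$, and $p_\alpha H\ot p_\gamma H$ the \emph{block} $(\alpha,\gamma)$. With
$\Sigma$ the flip, the reversing operator is the unitary
$\Theta=\Sigma(1\ot U)V(U\ot U)\Sigma$ of $K$. The formulae for $U$ and $V$ give
\[
 \Theta(x\ot y)=xy_{(1)}\ot\kappa(y_{(2)}),\qquad
 \Theta^{-1}(x\ot y)=xy_{(2)}\ot\kappa^{-1}(y_{(1)}).
\]
The target operator, denoted $E_2$ in \cite{V}, is $E:x\ot y\mapsto xy$. Both
$\Theta$ and $E$ intertwine the actions of $S_\red$. The space of geometric
edges is $K_g=\Ker(\Theta+1)$.

Put $\varphi_k=\varepsilon\circ p_k$. The orientation projections are given at
level $k$ by
\[
 p_{\pm\star}(x\ot y)=\varphi_{k\pm1}(x_{(1)}y_{(1)})\,x_{(2)}\ot y_{(2)},\quad
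 p_{\star\pm}(x\ot y)=\varphi_{k\pm1}(x_{(2)}y_{(2)})\,x_{(1)}\ot y_{(1)}.
\]
On the block $\overline{H_\alpha\ot H_\gamma}\ot(H_\alpha\ot H_\gamma)$, this
means that $p_{+\star},p_{-\star}$ decompose the first leg, and
$p_{\star+},p_{\star-}$ the second leg, according to \eqref{eq:fusion}. We put
$p_{+-}=p_{+\star}p_{\star-}$, $K_{+-}=p_{+-}K$, and similarly for the other
symbols. Level $0$ is contained in $K_{++}$.

\begin{lem}\label{lem:rules}
\begin{enumerate}
\item $\Theta$ changes the level by $\pm1$ on $K_{\pm\star}$, and $\Theta^{-1}$
  changes it by $\pm1$ on $K_{\star\pm}$. Hence $\Theta K_{+\star}=K_{\star-}$
  and $\Theta K_{-\star}=K_{\star+}$.
\item $E\Theta=E\Theta^{-1}$, and $E$ vanishes on $K_{+-}$ and $K_{-+}$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $p_n(z)=\varphi_n(z_{(1)})z_{(2)}=z_{(1)}\varphi_n(z_{(2)})$ for
$z\in\Ss$. Thus
\begin{align*}
 p_n\Theta(x\ot y)&=\Theta\big(\varphi_n(x_{(1)}y_{(1)})\,x_{(2)}\ot y_{(2)}\big),\\
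 p_n\Theta^{-1}(x\ot y)&=\Theta^{-1}\big(\varphi_n(x_{(2)}y_{(2)})\,x_{(1)}\ot y_{(1)}\big),
\end{align*}
which proves Point 1. By the antipode axiom, $E\Theta$ and $E\Theta^{-1}$ both
send $x\ot y$ to $\varepsilon(y)x$. The last assertion follows from
Lemma~\ref{lem:schur}.1.
\end{proof}

Along a ray $(\beta_i)$, let $B_i$ be the block formed by $\beta_i$ and the next
letter of $\gamma\bar\gamma\gamma\cdots$, and put $B_i^{+-}=B_i\cap K_{+-}$, etc.
Every block belongs to exactly one ray. Since $\Theta^{\pm1}B_i\subset
B_{i-1}\oplus B_{i+1}$, the rays split $K$ into orthogonal $\Theta$-invariant
subspaces. We have $B_0\subset K_{++}$, and $B_1\subset K_{--}$ if
$\dim\gamma=1$, so only infinite rays meet $K_{+-}$. By
Lemma~\ref{lem:schur}.1, whenever the block in question exists,
\begin{equation}\label{eq:E}
 \begin{aligned}
 E:B_{i-1}^{++}\to p_{\beta_i}H\quad&\text{is $(m_1m_{i-1}/m_i)^{1/2}$ times a unitary,}\\
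 E:B_{i+1}^{--}\to p_{\beta_i}H\quad&\text{is $(m_1m_{i+1}/m_i)^{1/2}$ times a unitary.}
 \end{aligned}
\end{equation}

We shall need three operators that raise the level by one:
\[
 r=-p_{+-}\Theta p_{+-},\qquad s=p_{+-}\Theta p_{++},\qquad t=p_{--}\Theta p_{+-}.
\]
By Lemma~\ref{lem:rules}.1, the following relations hold on $K_{+-}$:
\begin{equation}\label{eq:rst}
 \Theta=t-r,\qquad \Theta^{-1}=s^*-r^*,\qquad r^*r+t^*t=rr^*+ss^*=1 .
\end{equation}

\section{Geometric edges}\label{sec:geom}

Our aim is to describe $p_{++}K_g$, but it is easier to begin with $p_{--}K_g$.
The remark that $(1-\Theta)E^*$ takes values in $K_g$, and the idea of comparing
ascending and descending edges with a common target, appear in
\cite[Sections~2, 3]{Paths}.

\begin{prp}\label{prp:desc}
The subspace $p_{--}K_g$ is dense in $K_{--}$. If $M_\gamma\neq2$ for all
$\gamma\in\Dd$, it equals $K_{--}$.
\end{prp}

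\begin{proof}
Let $e$ be the restriction of $E$ to the sum of the blocks of a ray, and let
$\theta\in B_{i+1}^{--}$. By \eqref{eq:E} there is a unique $x\in p_{\beta_i}H$
with $p_{--}e^*x=\theta$, and
\[
 e^*x=\theta+\Psi\theta,\qquad \Psi\theta\in B_{i-1}^{++},\qquad
 \|\Psi\theta\|^2=\frac{m_{i-1}}{m_{i+1}}\|\theta\|^2 ,
\]
with $\Psi\theta=0$ if $i=0$. Summing over all blocks we get a contraction
$\Psi:K_{--}\to K_{++}$. If no $M_\gamma$ equals $2$, then $\|\Psi\|<1$ by
\eqref{eq:m}, as $\Dd$ is finite.

Since $e\Theta=e\Theta^{-1}$, we have $\Theta^2e^*=e^*$. Hence
$\xi=(1-\Theta)(\theta+\Psi\theta)$ lies in $K_g$ for every $\theta\in K_{--}$.
As $\Theta\theta\in K_{\star+}$, we find $p_{--}\xi=(1-T)\theta$ with
$T=p_{--}\Theta\Psi$. Now $T$ lowers the level by one, so the range of $1-T$
contains every vector of $K_{--}$ supported on finitely many levels. If
$\|\Psi\|<1$, then $1-T$ is invertible.
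\end{proof}

We now try to complete a given $\zeta\in K_{++}$ into a geometric edge. Put
$\zeta_k=p_k\zeta$, and define $\eta_k\in p_kK_{+-}$ and $\theta_k\in p_kK_{--}$
by
\begin{equation}\label{eq:rec}
 \eta_0=\theta_0=0,\qquad \eta_{k+1}+\theta_{k+1}=-\Theta(\zeta_k+\eta_k).
\end{equation}
Define $\eta'_k\in p_kK_{-+}$ and $\theta'_k\in p_kK_{--}$ by the same recursion
with $\Theta^{-1}$ in place of $\Theta$. Since $\Theta$ is unitary, we have the
energy balance familiar from dilation theory \cite{NF},
\begin{equation}\label{eq:energy}
 \|\eta_k\|^2+\sum_{j\leq k}\|\theta_j\|^2=\sum_{j<k}\|\zeta_j\|^2
 =\|\eta'_k\|^2+\sum_{j\leq k}\|\theta'_j\|^2 .
\end{equation}
So $Z\zeta=\sum\theta_k$ and $Z'\zeta=\sum\theta'_k$ define contractions
$K_{++}\to K_{--}$, and $\|\zeta\|^2=\|Z\zeta\|^2+\lim\|\eta_k\|^2$. We put
\[
 N=\Ker(1-Z^*Z)=\{\zeta\in K_{++}\mid\eta_k\to0\}.
\]

\begin{thm}\label{thm:geom}
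The projection $p_{++}$ is injective on $K_g$, and
\[
 p_{++}K_g=\{\zeta\in K_{++}\mid s\zeta\in(1-r)K_{+-}\}.
\]
This subspace is dense in $N$, and equal to $N$ if $M_\gamma\neq2$ for all
$\gamma\in\Dd$. Moreover $Z:N\to K_{--}$ is unitary.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:rules}.1, the equation $\Theta\xi=-\xi$ splits into
$p_{\star-}\xi=-\Theta p_{+\star}\xi$ and
$p_{-\star}\xi=-\Theta^{-1}p_{\star+}\xi$. Read level by level, these are the
two recursions above for $\zeta=p_{++}\xi$. So $\xi\in K_g$ if and only if
\[
 \xi=\zeta+\textstyle\sum\eta_k+\sum\eta'_k+Z\zeta
 \qquad\text{and}\qquad Z\zeta=Z'\zeta .
\]
In particular $p_{++}$ is injective on $K_g$, and $p_{++}K_g\subset N$. The
isometry $Z|_N$ maps $p_{++}K_g$ onto $p_{--}K_g$. All the assertions about $N$
therefore follow from Proposition~\ref{prp:desc}.

Since $Z=Z'$ on $p_{++}K_g$, the same holds on its closure $N$. By
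\eqref{eq:energy} we then have $\|\eta'_k\|=\|\eta_k\|$ for $\zeta\in N$. Hence
$\zeta\in p_{++}K_g$ if and only if $\sum\|\eta_k\|^2<\infty$. Finally, the
relation $\eta_{k+1}=r\eta_k-s\zeta_k$ is the equation $(1-r)\eta=-s\zeta$
written level by level.
\end{proof}

\section{Edges at infinity: the space}\label{sec:inf}

When $\zeta\notin N$, the vectors $\eta_k$ carry part of its norm away to
infinity. The following space, from \cite[Def.~6.1]{V}, records that part.

\begin{df}
Let $K_\infty$ be the inductive limit Hilbert space of the system
$(p_kK_{+-},r)$. It comes with contractions $R_k:p_kK_{+-}\to K_\infty$ whose
ranges have dense union, such that $R_{k+1}r=R_k$ and
$\|R_k\eta\|=\lim_n\|r^n\eta\|$. On vectors supported on finitely many levels we
put $R=\sum R_k$.
\end{df}

The weights of $r$ were computed in \cite[Lemma~6.3]{V}. Here they come from a
commutation relation.

\begin{lem}\label{lem:weights}
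On an infinite ray and for $i\geq1$, we have
\begin{equation}\label{eq:disc}
 m_{i+1}(1-r^*r)=m_{i-1}(1-rr^*)\qquad\text{on }B_i^{+-}.
\end{equation}
If $y_i\in B_i^{+-}$ satisfies $ss^*y_i=\sigma y_i$, and $y_j=r^{j-i}y_i$ for
$j\geq i$, then
\[
 ss^*y_j=\sigma_jy_j,\qquad r^*ry_j=(1-\sigma_{j+1})y_j,\qquad\text{where }
 \sigma_j=\sigma\,\frac{m_{i-1}m_i}{m_{j-1}m_j}.
\]
\end{lem}

\begin{proof}
Let $y\in B_i^{+-}$. By \eqref{eq:rst} and Lemma~\ref{lem:rules}.2,
\[
 Ety=E\Theta y=E\Theta^{-1}y=Es^*y .
\]
Taking norms with \eqref{eq:E} gives $m_{i+1}\|ty\|^2=m_{i-1}\|s^*y\|^2$, which
is \eqref{eq:disc}. If $(1-rr^*)y_j=\sigma_jy_j$, then \eqref{eq:disc} gives
$(1-r^*r)y_j=\sigma_{j+1}y_j$. Applying $r$ we get
$(1-rr^*)y_{j+1}=\sigma_{j+1}y_{j+1}$, and we conclude by induction.
\end{proof}

\begin{thm}\label{thm:main}
\begin{enumerate}
\item The map $Rs$ extends to a co-isometry $K_{++}\to K_\infty$, whose kernel
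  is the closure of $p_{++}K_g$.
\item Each $R_k$ is injective, and $\dim K_\infty=\infty$ unless $S$ is
  co-commutative.
\item We have $p_{++}K_g=\Ker Rs$ if and only if $M_\gamma\neq2$ for all
  $\gamma\in\Dd$.
\end{enumerate}
\end{thm}

\begin{proof}
1. Let $\zeta\in K_{++}$ be supported on finitely many levels. For large $k$ we
have $R_k\eta_k=-Rs\zeta$ and $\eta_{k+1}=r\eta_k$, whence
\[
 \|\zeta\|^2=\|Z\zeta\|^2+\|Rs\zeta\|^2 .
\]
So $Rs$ extends to $K_{++}$, this identity persists, and $\Ker Rs=N$. The space
$ZN^\perp$ is orthogonal to $ZN=K_{--}$, hence zero, so $Rs$ is isometric on
$N^\perp$. By \eqref{eq:rst} we have $Ry=Rs(s^*y)+R(r^*y)$ for $y\in p_kK_{+-}$.
By induction on $k$, the range of $Rs$ contains that of each $R_k$, so $Rs$ is
onto.

\medskip
2. The operator $ss^*$ preserves the blocks, so $p_kK_{+-}$ has a basis of
vectors $y_i$ as in Lemma~\ref{lem:weights}, with $0\leq\sigma\leq1$. For such a
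vector,
\[
 R_k^*R_ky_i=\lim_n r^{*n}r^ny_i=\prod_{j>i}(1-\sigma_j)\;y_i .
\]
The product is positive, because $\sigma_j<1$ for $j>i$ and
$\sigma_j=O(j^{-2})$ by \eqref{eq:m}. Hence $R_k$ is injective. If $S$ is not
co-commutative, some direction has dimension at least $2$. On a corresponding
ray, $\dim B_i^{+-}=\dim\beta_{i-1}\dim\beta_{i+1}$ increases strictly, so
$\dim K_\infty=\infty$.

\medskip
3. One implication is part of Theorem~\ref{thm:geom}. For the other, take a ray
with $M_\gamma=2$, so that $m_j=j+1$. As $p_{++}$ is injective on $K_g$, it
suffices to show that it is not bounded below there.

Let $l\geq2$ and $n=l^2$. Since $\dim B_l^{+-}>\dim B_{l-1}^{+-}$, there is a
non-zero $y_l\in B_l^{+-}$ with $r^*y_l=0$. Lemma~\ref{lem:weights} applies to it
with $\sigma_j=l(l+1)/(j(j+1))$. Normalize so that $\|y_n\|=1$. For $n\leq
j\leq3n$ we have
\[
 \frac1{12n}\leq\sigma_j\leq\frac2n,\qquad
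 1\geq\|y_j\|^2\geq\Big(1-\frac2n\Big)^{2n}\geq2^{-8}.
\]
Put $c_j=\max(0,\,n-|j-2n|)$ and
\[
 y=\sum_{n<j<3n}c_jy_j,\qquad
 \zeta=\sum_{n<j\leq3n}(c_j-c_{j-1})\,\sigma_j^{-1}s^*y_j .
\]
Then $s\zeta=(1-r)y$. By Theorem~\ref{thm:geom} and its proof, there is $\xi\in
K_g$ with $p_{++}\xi=\zeta$ and $p_{+-}\xi=-y$. But $\|\zeta\|^2\leq24n^2$,
whereas $\|\xi\|^2\geq\|y\|^2\geq2^{-8}n^3/3$. Now let $l\to\infty$.
\end{proof}

\begin{rem}
For $\zeta\in\Ker Rs$ we have $\eta_k=R_k^{-1}Rs\sum_{j\geq k}\zeta_j$, so the
criterion $\sum\|\eta_k\|^2<\infty$ is the one of \cite[Prop.~6.2]{V}. The proof
also shows that $(Z,Rs):K_{++}\to K_{--}\oplus K_\infty$ is unitary.
\end{rem}

\section{Edges at infinity: the representation}\label{sec:rep}

We now recover the representation of \cite[Thm.~7.3]{V}. The commutator estimate
it requires is that of \cite[Lemma~7.1]{V}; we obtain it by taking a trace.

An operator on $H$ or $K$ has \emph{degree} $j$ if it changes the level by $j$.
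It is \emph{local} if it is a finite sum of bounded operators that have a degree.
Any $a\in p_1H\subset\Ss$ acts as $a_++a_-$, with $a_\pm$ of degree $\pm1$ and
$a_-=((a^*)_+)^*$. These elements generate $\Ss$, which therefore acts by local
operators.

By \eqref{eq:m} we can fix a sequence $(\omega_k)$ with $1/m_k\leq\omega_k$ on
all infinite rays. We take $\omega_k=q_0^k$ with $0<q_0<1$ if no $M_\gamma$
equals $2$, and $\omega_k=1/(k+1)$ otherwise. Put
$\Omega_k=(\sum_{j\geq k}\omega_j^2)^{1/2}$.

\begin{lem}\label{lem:comm}
If $a\in\Ss$ and $P$ is one of the orientation projections, then
$\|[a,P]p_k\|=O(\omega_k)$.
\end{lem}

\begin{proof}
The local operators $x$ with $\|xp_k\|=O(\omega_k)$ form a self-adjoint ideal in
the algebra of local operators. Moreover $p_{\star-}=\Theta
p_{+\star}\Theta^{-1}$, and $\Theta$ commutes with $\Ss$. So it is enough to
bound $[a_+,p_{+\star}]$ when $a$ runs over the basis of $p_\gamma H$ given by
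Lemma~\ref{lem:schur}.2, for $\gamma\in\Dd$.

The part of degree $1$ of $\Theta$ is $\Theta_+=\Theta p_{+\star}$. The part of
degree $2$ of the identity $a\Theta=\Theta a$ is $a_+\Theta_+=\Theta_+a_+$. Thus
$a_+$ preserves $\Ker\Theta_+=K_{-\star}$, and
$[a_+,p_{+\star}]=p_{-\star}a_+p_{+\star}$.

Let $\xi\in K_{+\star}$ lie in a block $(\alpha,\nu)$ of level $k$. Then
$\Theta\xi$ lies in the block $(\alpha\nu,\bar\nu)$, and
$\|p_{+\star}a_+\xi\|=\|\Theta_+a_+\xi\|=\|a_+\Theta\xi\|$. Summing over the
basis,
\[
 \sum_a\|p_{-\star}a_+\xi\|^2=\sum_a\big(\|a_+\xi\|^2-\|a_+\Theta\xi\|^2\big)
 =\Big(\frac{M_{\gamma\alpha}}{M_\alpha}
  -\frac{M_{\gamma\alpha\nu}}{M_{\alpha\nu}}\Big)\|\xi\|^2 .
\]
Now $M_{\gamma\alpha}/M_\alpha=m_{i+1}/m_i$, where $i$ is the length of the
longest prefix $\bar\gamma\gamma\bar\gamma\cdots$ of $\alpha$. So the last
bracket vanishes unless the whole word $\alpha\nu$ has this form. In that case
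it equals $m_{k+1}/m_k-m_{k+2}/m_{k+1}=1/(m_km_{k+1})\leq\omega_k^2$; for
$\dim\gamma=1$ this occurs only when $k=0$. As $a_+$ sends distinct blocks to
distinct blocks, the lemma follows.
\end{proof}

\begin{thm}\label{thm:rep}
For $a\in\Ss$ and $\eta\in p_kK_{+-}$, the sequence $Rp_{+-}ar^n\eta$ converges
to a vector $\pi_\infty(a)R\eta$ depending only on $a$ and $R\eta$. This defines
a $*$-representation $\pi_\infty$ of $\Ss$ on $K_\infty$, which extends to
$S_\red$.
\end{thm}

\begin{proof}
Put $P=p_{+-}$, and assume that $a$ changes levels by at most $d$. Note that $R$
is uniformly bounded on vectors occupying a fixed number of levels. We have
$P\Theta=s-r$ on $K$ and $\Theta=t-r$ on $K_{+-}$. So $Pa\Theta=P\Theta a$ reads
$Par-rPa=Pat-sa$ on $K_{+-}$. Since $Rr=R$, this gives
\[
 RPar^{n+1}\eta-RPar^n\eta=R(Pap_{--})\,tr^n\eta-Rs\,(p_{++}aP)\,r^n\eta .
\]
We sum over $n$, using Lemma~\ref{lem:comm} for both operators in brackets. By
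\eqref{eq:rst}, $\sum_n\|tr^n\eta\|^2\leq\|\eta\|^2$. Hence the first series
converges absolutely by Cauchy--Schwarz, with sum $O(\Omega_k)\|\eta\|$. The
vectors $p_{++}aPr^n\eta$ have norm $O(\omega_{k+n})\|\eta\|$ and are orthogonal
when their indices differ by more than $2d$. As $Rs$ is bounded, the second
series converges with the same bound. So the limit exists. It depends only on
$R\eta$ because the $R_k$ are injective, and
\begin{equation}\label{eq:approx}
 \|\pi_\infty(a)R\eta-RPa\eta\|\leq C_a\Omega_k\|\eta\|\qquad(\eta\in p_kK_{+-}).
\end{equation}

Let $\eta'\in p_kK_{+-}$. Since $0\leq R_{k+n}^*R_{k+n}\leq1$, we have
\[
 \|(1-R_{k+n}^*R_{k+n})r^n\eta'\|^2\leq\|r^n\eta'\|^2-\|R\eta'\|^2\to0 .
\]
Therefore $(R\eta'\,|\,\pi_\infty(a)R\eta)=\lim_n\sum_{|j|\leq
d}(r^{n+j}\eta'\,|\,ar^n\eta)$. Averaging over $L\leq n<2L$ gives
\[
 (R\eta'\,|\,\pi_\infty(a)R\eta)=\lim_L\,(w_L\eta'\,|\,a\,w_L\eta),\qquad
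 w_L=L^{-1/2}\sum_{L\leq n<2L}r^n .
\]
As $\|w_L\eta\|\to\|R\eta\|$, we obtain $\|\pi_\infty(a)\|\leq\|a\|_{S_\red}$ and
$\pi_\infty(a^*)=\pi_\infty(a)^*$. Finally, by \eqref{eq:approx} and
Lemma~\ref{lem:comm},
\[
 \pi_\infty(a)\pi_\infty(b)R\eta=\lim RPaPbr^n\eta=\lim RPabr^n\eta
 =\pi_\infty(ab)R\eta .\qedhere
\]
\end{proof}

\section{Applications}

In this section $\equiv$ denotes equality modulo compact operators.

\subsection{Property AO}

Consider the representations of $S_\red\ot_{\max}S_\red$ on $H$ and on $H\ot H$
given by $(\lambda,\rho)(a\ot b)=aUbU$ and $(\lambda\ot\rho)(a\ot b)=a\ot UbU$.
Property AO means that, modulo compact operators, the first one factors through
the minimal tensor product.

Akemann and Ostrand \cite{AO} proved this for the free group, using an isometry
that cuts a word in two in all possible ways. The isometry was adapted to
quantum trees in \cite[Thm.~8.3]{V}, assuming $M_\gamma\neq2$, by means of
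commutator estimates for fusion projections. Other proofs for free quantum groups
use amenable boundary actions \cite{VV,VVV} or, in the orthogonal Kac case, Riesz
transforms \cite{Cas} in the spirit of \cite{CIW}. We keep the isometry of
\cite{V}, but need no commutator estimate: creation operators are handled by
associativity, and everything else by adjoints and Choi's multiplicative domain
argument \cite{Choi}.

Let $\mu$ be the graded product, $\mu(x\ot y)=p_{k+l}(xy)$ for $x\in p_kH$ and
$y\in p_lH$. It maps $p_\beta H\ot p_{\beta'}H$ to $p_{\beta\beta'}H$, so it is an
orthogonal sum of operators of finite rank. By Lemma~\ref{lem:schur}.1,
$f=\mu\mu^*$ acts on $p_\alpha H$ as the scalar
\[
 f(\alpha)=\sum_{\alpha=\beta\beta'}\frac{M_\beta M_{\beta'}}{M_\alpha}.
\]
There are $|\alpha|+1$ terms, each at least $1$. The isometry of
\cite[Def.~8.1]{V} is $F=\mu^*f^{-1/2}:H\to H\ot H$.

\begin{lem}\label{lem:f}
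For $\gamma\in\Dd$, we have $f(\gamma\alpha)/f(\alpha)\to1$ as
$|\alpha|\to\infty$ with $\gamma\alpha\neq0$.
\end{lem}

\begin{proof}
Let $i$ be the length of the longest prefix $\bar\gamma\gamma\bar\gamma\cdots$ of
$\alpha$, and put $f_i=\sum_{j=0}^im_jm_{i-j}/m_i$. The cuts with $|\beta|\leq i$
contribute $f_i$ to $f(\alpha)$. The cuts with $|\beta|\leq i+1$ contribute
$f_{i+1}$ to $f(\gamma\alpha)$. The other $|\alpha|-i$ terms are the same in both
sums, so
\[
 \Big|\frac{f(\gamma\alpha)}{f(\alpha)}-1\Big|\leq
 \frac{|f_{i+1}-f_i|}{f_i+|\alpha|-i}.
\]
This settles the case of bounded $i$, which includes $\dim\gamma=1$. It remains
to see that $f_{i+1}/f_i\to1$. If $q=1$, then $f_i=(i+2)(i+3)/6$. If $q<1$, the
formula $m_j=q^{-j}(1-q^{2j+2})/(1-q^2)$ gives $f_i=i/(1-q^2)+O(1)$.
\end{proof}

\begin{thm}\label{thm:AO}
We have $F^*(\lambda\ot\rho)(x)F\equiv(\lambda,\rho)(x)$ for all $x\in
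S_\red\ot_{\max}S_\red$. In particular Property AO holds, whatever the values of
the $M_\gamma$.
\end{thm}

\begin{proof}
Let $a\in p_\gamma H$ with $\gamma\in\Dd$. Associativity gives
$\mu(a_+\ot1)=a_+\mu$. Since $a_+$ maps $p_\alpha H$ to $p_{\gamma\alpha}H$,
Lemma~\ref{lem:f} yields
\[
 F^*(a_+\ot1)F=f^{-1/2}a_+f^{1/2}\equiv a_+ .
\]
Applying this to $a^*$ and taking adjoints, we get the same for $a_-$. Hence
$F^*(a\ot1)F\equiv a$.

Let $v$ be the unitary matrix of coefficients of $\gamma$, and put
$X=(v\ot1)F-Fv$, with $F$ acting diagonally. Then
\[
 X^*X=2-v^*F^*(v\ot1)F-F^*(v^*\ot1)Fv\equiv0 .
\]
So $(a\ot1)F\equiv Fa$ for the generators, hence for all $a\in S_\red$.

Since $U$ is anti-multiplicative and preserves lengths, $\mu\Sigma(U\ot U)=U\mu$,
whence $\Sigma(U\ot U)F=FU$. Conjugating the previous congruence gives $(1\ot
UbU)F\equiv FUbU$. Thus $(a\ot UbU)F\equiv FaUbU$, and the theorem follows by
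linearity and continuity.
\end{proof}

\subsection{$KK$-theory}

Julg and Valette \cite{JV} proved $K$-amenability results by means of a Fredholm
operator between the edges and the vertices of a tree. Its quantum version was
constructed in \cite[Thm.~8.5]{V}. The $K$-amenability of free quantum groups has
since been established by other means, see \cite{VVo}. The construction itself
now follows quickly.

\begin{thm}
Assume that $M_\gamma\neq2$ for all $\gamma\in\Dd$. Then $Ep_{++}:K_g\to H$ and
$E(Rs)^*:K_\infty\to H$ intertwine the actions of $S_\red$ modulo compact
operators. Their sum $K_g\oplus K_\infty\to H$ is injective with range
$(1-p_0)H$. With $H$ as even part, it defines an element of
$KK(S_\red,\mathbb C)$ of index $1$.
\end{thm}

\begin{proof}
Let $a\in\Ss$. By Lemma~\ref{lem:comm}, both $[a,p_{++}]p_k$ and $[a,s]p_k$ have
norm $O(\omega_k)$. With \eqref{eq:approx} this gives
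$\|(\pi_\infty(a)Rs-Rsa)p_k\|=O(\Omega_k)$. These bounds decrease geometrically
and the $p_k$ have finite rank, so $p_{++}a\equiv ap_{++}$ and
$Rsa\equiv\pi_\infty(a)Rs$. The first assertion follows by taking adjoints and
by density, since $E$ is an intertwiner.

By Theorems~\ref{thm:geom} and~\ref{thm:main}, $p_{++}+(Rs)^*:K_g\oplus
K_\infty\to K_{++}$ is bijective. By \eqref{eq:E}, $E:K_{++}\to(1-p_0)H$ is an
orthogonal sum of multiples of unitaries. The squares of the coefficients are
$m_1m_{i-1}/m_i=1+m_{i-2}/m_i\in[1,2]$, so this map is bijective too.
\end{proof}

\end{document}
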